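\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\sizeof}[1]{\left|#1\right|}

\title{Bounded Recoloring of Degenerate Graphs Needs Unboundedly Many Spare Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recoloring is the reconfiguration problem of turning one proper coloring of a graph into another, one vertex at a time. On $d$-degenerate graphs this is always possible with $d+2$ colors, and with $2d+2$ colors every vertex needs to be recolored at most $d+1$ times. Bartier, Bousquet and Heinrich obtained a constant bound per vertex for graphs of treewidth $2$ and five colors, and asked how far their theorem extends. We study the following question: Do $d+O(1)$ colors guarantee a bounded number of recolorings per vertex on all $d$-degenerate graphs? We show that they do not. For every $s\ge2$, every sufficiently large $d$ and every $M$, there is a $d$-degenerate graph with two $(d+s)$-colorings such that every transformation between them recolors some vertex more than $M$ times. Previously, this was known only for $s=2$. The result refutes the per-vertex form of the conjecture that $d+3$ colors give linear recoloring diameter; the form that counts only the total number of steps remains open. The proof decomposes a schedule into blocks and studies the permutations of the blocks that compete for the colors of one vertex.
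\end{abstract}

\section{Introduction}\label{sec:intro}

In a reconfiguration problem, one solution has to be transformed into another by small steps, and all intermediate solutions have to be feasible~\cite{heuvel}. One of the most studied examples is graph recoloring. Here the solutions are the proper $k$-colorings of a graph, and a step changes the color of a single vertex.

For $d$-degenerate graphs, the cost of recoloring depends on the number $k-d$ of spare colors. With $k\ge d+2$ a transformation always exists~\cite{chj,dffv}. With $k=d+2$ it may need quadratically many steps~\cite{bjlpp}. With $k\ge2d+2$, Bousquet and Perarnau~\cite{bp} give a transformation that recolors every vertex at most $d+1$ times, and hence has linear length.

The range in between is much less understood. Bartier, Bousquet and Heinrich~\cite{bbh} proved that any two $5$-colorings of a graph of treewidth $2$ can be transformed into each other with a constant number of recolorings per vertex. They asked whether this theorem extends further, and specifically whether there is a constant $C$ such that $d+C$ colors give linear transformations on all $d$-degenerate graphs. Bartier et al.~\cite{girth} conjectured that $C=3$ works. These statements have a weak form, which bounds the total number of steps, and a strong form, which bounds the number of steps \emph{at every vertex}. The questions in~\cite{bbh,girth} are phrased in the weak form, but the linear bounds of~\cite{bbh,girth,bp} are all proved in the strong form. As noted in~\cite{bbh}, no non-trivial lower bound was known for $k\ge d+3$.

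This paper settles the strong form, in the negative and for every constant $C$.

Figure~\ref{fig:relay} shows the mechanism behind the result. Two neighbors $u,u'$ of a vertex $v$ take turns alternating between the colors $x$ and $y$, and each of them waits on the color $z$ while the other one works. If $v$ has no further color available, it has to alternate for twice as long as either of them. The example leaves out two difficulties. With $s$ spare colors, $v$ always has at least $s$ options and can evade any single relay. Moreover, we only prescribe the initial and the final coloring, so we cannot dictate what $u$ and $u'$ do or when they do it.

\begin{figure}[h!]
\centering
$\begin{array}{c|cccc|cccc}
u  & x&y&x&y & z&z&z&z\\
u' & z&z&z&z & x&y&x&y\\ \hline
v  & y&x&y&x & y&x&y&x
\end{array}$
\caption{\emph{Example:} Colors at eight successive moments. If $v$ is adjacent to $u$ and $u'$ and is confined to $\{x,y,z\}$ at these moments, then its row is forced.}
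\label{fig:relay}
\end{figure}

\noindent\textbf{Contributions.}
We prove the following results for every $s\ge2$ and every sufficiently large $d$, with $k=d+s$ colors.
\begin{enumerate}
\item There is no bound, depending only on $d$ and $s$, on the number of recolorings per vertex needed in $d$-degenerate graphs. This holds already if the two colorings differ by a renaming of the colors (Corollary~\ref{cor:unbounded}).
\item It holds even for the task of changing the color of one given vertex, with no requirement on the final coloring (Theorem~\ref{thm:main}).
\item No deterministic rule that schedules each vertex by looking only at its earlier neighbors yields transformations of linear total length (Corollary~\ref{cor:rules}). This covers the method of~\cite{bbh,bp}.
\end{enumerate}

We do not decide the weak form. In our graphs, the vertices that are recolored often may be a tiny fraction of all vertices. Our results do show that a proof of the weak form has to let some vertices move arbitrarily often and bound only the average.

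\medskip
\noindent\textbf{Technical Novelty.}
Our approach resembles the work of Amiri, Dudycz, Schmid and Wiederrecht~\cite{adsw} on congestion-free rerouting. They cut the flows into \emph{blocks}, show that each block can be updated without interruption, and thereby reduce the feasibility of a schedule to conditions on the permutations of the few blocks that compete for capacity at the same place. In recoloring, the colors around a vertex play the role of the capacities, and we use blocks to prove a lower bound. In~\cite{adsw} it is enough that \emph{some} local permutation is feasible. We show that a schedule with a bounded number of steps per vertex has to cope with \emph{every} permutation of the blocks of any $d$ vertices.

In~\cite{adsw} the blocks come from the topological order of the network. Here they must be extracted from an unknown schedule. To this end, we (1) lock the graph in stages, which forces an order on the first moves, (2) use Ramsey's theorem to find blocks that can be arranged in any order, (3) show that some blocks change a color permanently, and (4) assemble such blocks into relays that no vertex can evade. No result of~\cite{adsw} is needed as a black box.

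\section{Model and Definitions}\label{sec:model}

Graphs are simple, and finite unless stated otherwise. We write $[k]=\{1,\dots,k\}$. A graph is \textbf{$d$-degenerate} if its vertices can be ordered such that each has at most $d$ earlier neighbors, its \textbf{parents}. A \textbf{$k$-coloring} is a map from the vertices to $[k]$ that gives different colors to adjacent vertices. Throughout, $k=d+s$ and $s\ge2$.

A \textbf{move} changes the color of one vertex such that the result is again a $k$-coloring. A \textbf{schedule} is a finite sequence of moves, starting from a given coloring. It is \textbf{$M$-bounded} if no vertex makes more than $M$ moves. Restricting a schedule to a subgraph, by dropping the moves of all other vertices, gives a schedule of the subgraph. A vertex is \textbf{frozen} if all $k-1$ other colors appear on its neighbors.

\begin{definition}[\textsc{Bounded Recoloring}]
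The pair $(d,k)$ is \textbf{bounded} if there is an $M$ such that any two $k$-colorings of any $d$-degenerate graph are joined by an $M$-bounded schedule.
\end{definition}

By~\cite{bp}, $(d,k)$ is bounded for $k\ge2d+2$. The strong form of the question in~\cite{bbh} asks for a constant $C$ such that $(d,k)$ is bounded whenever $k\ge d+C$.

We will describe the behavior of vertices by non-empty words over $[k]$. We write $w^n$ for $n$ copies of the word $w$. To \emph{repeat} a letter means to replace one occurrence of $c$ by $cc$. A \emph{change} of a word is a pair of consecutive positions with different letters.

We use three classical facts. \emph{K\H{o}nig's lemma} says that an infinite rooted tree with finite levels has an infinite path. The \emph{infinite Ramsey theorem}~\cite{ramsey} says that if the $r$-element subsets of an infinite set are divided into finitely many classes, then some infinite subset has all its $r$-element subsets in one class. The \emph{finite Ramsey theorem}~\cite{ramsey} gives such a subset of any prescribed size $n$, provided the ground set is large enough in terms of $r$, $n$ and the number of classes.

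\section{Decomposing Bounded Schedules into Blocks}\label{sec:blocks}

In this section and the next we prove the following theorem.

\begin{theorem}\label{thm:main}
For every $s\ge2$ there is a $d_0$ such that the following holds for all $d\ge d_0$ and all $M$. There are a $d$-degenerate graph $G$, a $(d+s)$-coloring $\alpha$ of $G$ and a vertex $v_0$ such that no $M$-bounded schedule starting from $\alpha$ moves $v_0$.
\end{theorem}

The proof is by contradiction. Until its end we fix $s$, $d\ge 12s$ and $M$, and we assume:
\begin{enumerate}[(A)]
\item For every $d$-degenerate graph, every $k$-coloring $\alpha$ of it and every vertex $v_0$, some $M$-bounded schedule starting from $\alpha$ moves $v_0$.
\end{enumerate}
We will reach a contradiction once $d$ exceeds a threshold that depends on $s$ but not on $M$.

\medskip
\noindent\textbf{Proof Sketch.}
We build a graph in stages. Each stage adds a common neighbor for every set of at most $d$ existing vertices, and then freezes everything built so far. The stages must therefore start moving in reverse order, and their first moves serve as a clock. Since a vertex makes at most $M$ moves, it is idle for most ticks of the clock, and its activity falls into a few blocks. By Ramsey's theorem, a sequence of blocks that keeps occurring can be found at any ticks we like. We can thus pick $d$ vertices whose blocks interleave in a prescribed order, and look at their common neighbor.

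Section~\ref{sec:lower} uses this freedom three times. We first rule out that vertices always return to their initial colors. We then find a large set of colors on which every short color sequence occurs. Finally, we run $s$ relays as in Figure~\ref{fig:relay} at once, each at its own speed, and obtain a color sequence that is longer than the longest one.

\subsection{Locks and the Clock}

\begin{lemma}[Locking Lemma]\label{lem:lock}
Let $\alpha$ be a $k$-coloring of a $d$-degenerate graph $G$, and let $S\subseteq[k]$ with $\sizeof{S}=s$. Then $G$ and $\alpha$ can be extended to a $d$-degenerate graph $G'$ with a $k$-coloring, such that every move possible in this coloring takes a vertex of $V(G')\setminus V(G)$ from a color in $S$ to another color in $S$.
\end{lemma}

\begin{proof}
Rename the colors such that $S=\{d+1,\dots,k\}$. Choose a large $L\equiv d\pmod k$ and add vertices $p_1,\dots,p_L$, where the color of $p_i$ is congruent to $i$ modulo $k$. Add edges as follows.
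\begin{enumerate}[i)]
\item Join $p_i$ and $p_j$ whenever $1\le\sizeof{i-j}\le d-1$.
\item For every $v\in V(G)\cup\{p_1,\dots,p_{d-1}\}$ and every color $c$ other than that of $v$, join $v$ to a vertex $p_i$ of color $c$ with $i\ge d$. As $L$ is large, we can use a different $p_i$ for each pair $(v,c)$.
\end{enumerate}
The last $d$ vertices $p_{L-d+1},\dots,p_L$ form a clique with the colors $1,\dots,d$. Finally, add a set $E$ of $s$ vertices, one of each color in $S$, and join each of them to this clique.

The coloring is proper. In the order $V(G),p_1,\dots,p_L,E$, every vertex has at most $d$ parents. The vertices $v$ treated in ii) are frozen. A vertex $p_i$ with $d\le i\le L-d+1$ has $d-1$ neighbors on each side by i), so it is frozen because $2(d-1)\ge k-1$. The vertices of the last clique are frozen by each other and by $E$. Hence only vertices of $E$ can move, and they see all colors outside $S$.
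\end{proof}

We now define $d$-degenerate graphs $G_0\subset G_1\subset\cdots$ with a common coloring $\alpha$. The graph $G_0$ consists of $k$ isolated vertices, one of each color, and $v_0$ is one of them. We obtain $G_{j+1}$ from $G_j$ in two steps.
\begin{enumerate}
\item \textbf{Common Neighbors.} For every set $P$ of at most $d$ vertices of $G_j$ and every color $c\notin\alpha(P)$, add a vertex of color $c$ whose parents are the vertices of $P$.
\item \textbf{Locks.} Apply Lemma~\ref{lem:lock} once for every $s$-element set $S\subseteq[k]$, each time to the whole graph built so far. Let $G_j^S$ be the graph right after the application for $S$.
\end{enumerate}
Let $G_\infty$ be the union of all $G_j$.

For every $j$, the set of $M$-bounded schedules of $G_j$ that start from $\alpha$ and move $v_0$ is finite, and it is non-empty by (A). Restriction maps the set for $j+1$ into the set for $j$. By K\H{o}nig's lemma, we can choose one such schedule for every $j$ so that each is the restriction of the next. Together they order all their moves linearly, and we refer to this order as \emph{time}. Every vertex of $G_\infty$ starts with its color under $\alpha$ and makes at most $M$ moves. Adjacent vertices never have the same color, since every finite set of vertices lies in some $G_j$.

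Let $\tau_j$ be the first move made by a vertex of $G_j$. It exists because $v_0$ moves. By Lemma~\ref{lem:lock}, the first move made in $G_j^S$ is not made by a vertex of $G_j$. As $G_j\subset G_j^S\subseteq G_{j+1}$, we obtain
\[
\cdots<\tau_2<\tau_1<\tau_0,
\]
and also the following.
\begin{enumerate}[(B)]
\item For every $j$ and every $s$-element set $S\subseteq[k]$, some vertex makes its first move at a time in $[\tau_{j+1},\tau_j)$, and this move goes from a color in $S$ to another color in $S$.
\end{enumerate}
Note that larger indices mean earlier times.

\subsection{Blocks and Their Permutations}

A finite set of indices $J=\{j_1>\dots>j_r\}$ determines $r$ consecutive \emph{intervals} of time. The first consists of all moves before $\tau_{j_1}$, and for $t\ge2$ the $t$-th is $[\tau_{j_{t-1}},\tau_{j_t})$.

The \textbf{block} of a vertex $v$ in an interval is the word of the successive colors of $v$ in this interval, beginning with the color that $v$ has at its start. A block has at most $M+1$ letters. It is \textbf{idle} if it has one letter, that is, if $v$ does not move. The \textbf{record} of $v$ on $J$ is the sequence $\rho=(B_1,\dots,B_r)$ of its blocks. The \textbf{checkpoints} of $\rho$ are $c_0,\dots,c_r$, where $c_0=\alpha(v)$ is the first letter of $B_1$, and $c_t$ is the last letter of $B_t$ for $t\ge1$.

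Removing $j_t$ from $J$ \emph{merges} the blocks $B_t$ and $B_{t+1}$ if $t<r$, and deletes the last block if $t=r$. We will often use that a vertex is idle in $q$ consecutive intervals out of any $(M+1)q$ consecutive intervals.

For every $r$ there are only finitely many records with $r$ blocks. Classify each $r$-element set $J$ by the set of all records that vertices of $G_\infty$ have on $J$. The infinite Ramsey theorem gives infinite sets $\N\supseteq D_1\supseteq D_2\supseteq\cdots$ such that all $r$-element subsets of $D_r$ are in one class. Choose $\delta_1<\delta_2<\cdots$ with $\delta_r\in D_r$, and let $D=\{\delta_1,\delta_2,\dots\}$.

We say that a record with $r$ blocks \textbf{recurs} if it is the record of some vertex on $r$-element sets $J\subseteq D$ with arbitrarily large minimum. By the choice of $D$, it is then the record of some vertex on \emph{every} $r$-element set $J\subseteq D$ with $\min J\ge\delta_r$. Merging consecutive blocks and deleting the last block preserve recurrence.

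For a record $\rho$ and $q\ge1$, let $\rho^{(q)}$ be obtained by inserting $q$ idle blocks before the first block, between any two consecutive blocks, and after the last block.

\begin{definition}[Stable Record]
A record $\rho$ is \textbf{stable} if $\rho^{(q)}$ recurs for every $q\ge1$.
\end{definition}

\begin{lemma}\label{lem:basic}
Stable records have the following properties.
\begin{enumerate}[i)]
\item A stable record contains at most $M$ moves.
\item For every color $c$, a record consisting of idle blocks of color $c$ is stable. We call it a \emph{constant}.
\item Stability is preserved by inserting an idle block at any place, by merging two consecutive blocks, and by deleting the last block if it is not the only one.
\item Let $\mathcal F$ be a finite set of records. Suppose that for every $q$ there is a $\rho\in\mathcal F$ such that $\rho^{(q)}$ is the record of a vertex on a set $J\subseteq D$ with $\min J\ge q$. Then $\mathcal F$ contains a stable record.
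\end{enumerate}
\end{lemma}

\begin{proof}
For i), note that $\rho^{(1)}$ is the record of a vertex. For ii), the vertex of color $c$ in $G_0$ does not move before $\tau_0$, and all intervals lie before $\tau_0$. For iii), let $\rho'$ arise from $\rho$ by one of the three operations. Then $(\rho')^{(q)}$ arises from $\rho^{(2q+1)}$ by merging blocks and deleting last blocks. For iv), a single $\rho\in\mathcal F$ works for infinitely many $q$. For $q'\le q$ we obtain $\rho^{(q')}$ from $\rho^{(q)}$ by merging idle blocks, so every $\rho^{(q')}$ recurs.
\end{proof}

The locks provide the first stable records that are not constants.

\begin{lemma}\label{lem:seed}
For every $s$-element set $S\subseteq[k]$ there is a stable record with a single block, which begins with two distinct letters of $S$.
\end{lemma}

\begin{proof}
Given $q$, choose $(M+1)q+1$ elements of $D$ that are all at least $q$, and let $j$ be the largest of them. Let $u$ be the vertex given by (B) for $j$ and $S$. Among the $(M+1)q$ intervals between the chosen indices, $u$ is idle in $q$ consecutive ones. Let $J$ consist of the $q+1$ indices bounding these intervals, and of $q$ elements of $D$ larger than $j$.

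The first $q$ intervals of $J$ lie before $\tau_{j+1}$, so $u$ is idle in them. The next interval contains the first move of $u$, and $u$ is idle in the remaining $q$ intervals. Hence the record of $u$ on $J$ is $\rho^{(q)}$ for a record $\rho$ of the required form. Now apply Lemma~\ref{lem:basic}~iv).
\end{proof}

By inserting idle blocks into several stable records, we can arrange their non-idle blocks in any permutation that respects the order within each record. The next lemma says that some stable record fits around the result. It is the only way in which we use the common neighbors.

\begin{lemma}[Permutation Lemma]\label{lem:perm}
Let $\rho_1,\dots,\rho_p$ be stable records with $r$ blocks each, where $1\le p\le d$. For $0\le t\le r$, let $C_t$ be the set of their checkpoints with index $t$. Then for every color $c\notin C_0$ there is a stable record $(B_0,B_1,\dots,B_r)$ that begins with $c$ and has the following properties, where $e_t$ denotes the last letter of $B_t$.
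\begin{enumerate}[i)]
\item $e_t\notin C_t$ for $0\le t\le r$.
\item Let $1\le t\le r$. Suppose that exactly one of $\rho_1,\dots,\rho_p$ has a non-idle $t$-th block, and that the second letter of this block is $e_{t-1}$. Then $B_t$ is not idle, and its second letter is not in $C_{t-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $q$ and let $Q=(M+2)q$. The records $\rho_1^{(Q)},\dots,\rho_p^{(Q)}$ recur and have the same number of blocks. So there is a single set $J\subseteq D$ with $\min J\ge q$ on which they are the records of vertices $u_1,\dots,u_p$. The colors of these vertices under $\alpha$ form the set $C_0$. Hence they have a common neighbor $v$ with $\alpha(v)=c$. Let $v\in V(G_N)$.

The inserted idle blocks give $r+1$ stretches of $Q$ consecutive intervals in which none of $u_1,\dots,u_p$ moves. From each stretch, select $q$ consecutive intervals in which $v$ is idle, avoiding the very first interval of $J$. Let $J'$ consist of the indices bounding the selected intervals, and of $q$ elements of $D$ larger than $N$ and $\max J$. The first $q$ intervals of $J'$ lie before $\tau_N$, so $v$ is idle in them. Hence the record of $v$ on $J'$ is $\rho^{(q)}$ for some $\rho=(B_0,\dots,B_r)$ that begins with $c$.

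At the end of the interval of $B_t$, the colors of $u_1,\dots,u_p$ form the set $C_t$. This gives i). For $t\ge1$, the block of $u_i$ in the interval of $B_t$ is the $t$-th block of $\rho_i$. In the situation of ii), the first move of any $u_i$ in this interval goes to $e_{t-1}$, the color that $v$ has at the start of the interval. So $v$ must move earlier in the interval, while the colors of $u_1,\dots,u_p$ still form the set $C_{t-1}$. This gives ii).

Finally, apply Lemma~\ref{lem:basic}~iv) to the finite set of all records with $r+1$ blocks that begin with $c$ and satisfy i) and ii).
\end{proof}

\section{The Lower Bound}\label{sec:lower}

From now on we mostly need the checkpoints only. Let $\Lang$ be the set of all words $c_1\cdots c_r$ such that $c_0,c_1,\dots,c_r$ are the checkpoints of a stable record, for some $c_0$.

\begin{lemma}\label{lem:language}
The set $\Lang$ has the following properties.
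\begin{enumerate}[(L1)]
\item Every word in $\Lang$ has at most $M$ changes.
\item $\Lang$ contains all words with one letter, and it is closed under repeating letters and taking non-empty subsequences.
\item For any at most $d$ words in $\Lang$ of the same length, there is a word in $\Lang$ of this length that differs from each of them in every position.
\end{enumerate}
\end{lemma}

\begin{proof}
(L1) and (L2) follow from Lemma~\ref{lem:basic}: inserting an idle block repeats a checkpoint, and merging two blocks or deleting the last block removes one. For (L3), apply Lemma~\ref{lem:perm} to the corresponding records with any $c\notin C_0$, which exists because $d<k$. Then $e_0e_1\cdots e_r\in\Lang$, and $e_1\cdots e_r$ is the required word.
\end{proof}

When we apply (L3), a color is \emph{free} in a position if none of the given words has it there. We will always give exactly $d$ words, with distinct letters in each position, so that exactly $s$ colors are free. The constant words $c\cdots c$ are always available.

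\subsection{Permanent Changes}

So far, $\Lang$ might consist of constant words only. This would mean that in a stable record, every block ends with the color it began with. We show that such excursions cannot be all there is, because they multiply from one generation of vertices to the next.

\begin{lemma}\label{lem:permanent}
Every set $I$ of $12s$ colors contains two distinct colors $a,b$ with $ab\in\Lang$.
\end{lemma}

\begin{proof}
Suppose not. If all checkpoints of a stable record lie in $I$, then they are all equal. Otherwise we could insert an idle first block and use (L2) to get a word $ab\in\Lang$ with distinct $a,b\in I$.

For $h,c\in I$, call the pair $(h,c)$ \emph{$n$-heavy} if there is a stable record in which all checkpoints equal $h$ and at least $n$ blocks begin with $hc$. Call $h\in I$ \emph{$n$-good} if $(h,c)$ is $n$-heavy for all but at most $s$ colors $c\in I$. We show that for every $j\ge0$ at least $6s$ colors are $2^j$-good. For $2^j>M$ this contradicts Lemma~\ref{lem:basic}~i).

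\begin{claim}
At least $6s$ colors are $1$-good.
\end{claim}

By Lemma~\ref{lem:seed}, all but at most $s-1$ colors $b\in I$ have the following property: there are a color $a\in I\setminus\{b\}$ and a stable record with a single block that begins with $ab$. Fix such $b$ and $a$, and let $Y$ be any set of $s-1$ colors in $I\setminus\{a,b\}$. Apply Lemma~\ref{lem:perm} to this record and to the $d-1$ constants for the colors outside $Y\cup\{a,b\}$, with initial color $b$.

By property i), all checkpoints of the resulting record lie in $Y\cup\{a,b\}\subseteq I$, so they all equal $b$. By property ii), its block $B_1$ begins with $by$ for some $y\in Y$. Thus every choice of $Y$ contains a color $y$ such that $(b,y)$ is $1$-heavy. At most $s-2$ colors of $I\setminus\{a,b\}$ can fail this, so $b$ is $1$-good. The claim follows.

\begin{claim}
If at least $6s$ colors are $n$-good, then at least $6s$ colors are $2n$-good.
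\end{claim}

Let $g\ge6s$ be the number of $n$-good colors. Call $c\in I$ \emph{popular} if $(h,c)$ is $n$-heavy for at least $g/2$ of the $n$-good colors $h$. At most $sg$ pairs $(h,c)$ with $h$ being $n$-good fail to be $n$-heavy. Hence at most $2s$ colors are not popular, and it suffices to show that every popular color $c$ is $2n$-good.

Let $Y$ be any set of $s-1$ colors in $I\setminus\{c\}$. Since $g/2\ge3s$, there are distinct colors $h_1,\dots,h_{2s}\in I\setminus(Y\cup\{c\})$ such that every $(h_i,c)$ is $n$-heavy. Take records witnessing this. Insert idle blocks so that they all have the same length and run one after the other, with at most one of them non-idle in each position. Add the constants for the colors outside $Y\cup\{c,h_1,\dots,h_{2s}\}$. These are $d$ records, and $C_t=[k]\setminus(Y\cup\{c\})$ for all $t$.

Apply Lemma~\ref{lem:perm} with initial color $c$. All checkpoints of the resulting record lie in $Y\cup\{c\}\subseteq I$, so they all equal $c$. In at least $2sn$ positions, one of the given records has a block beginning with some $h_ic$. In each of these positions, the resulting record has a block beginning with $cy$ for some $y\in Y$, by property ii). As $\sizeof Y<s$, one $y\in Y$ occurs at least $2n$ times. So every choice of $Y$ contains a color $y$ such that $(c,y)$ is $2n$-heavy, and $c$ is $2n$-good. This proves the claim and the lemma.
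\end{proof}

\subsection{All Short Words Occur}

\begin{lemma}\label{lem:triples}
For every $n$, if $d$ is large enough in terms of $s$ and $n$, then there is a set $K$ of at least $n$ colors such that $\Lang$ contains every word of at most three distinct letters from $K$.
\end{lemma}

\begin{proof}
We may assume $n\ge12s$. Classify each set of two colors, and each set of three colors, by which of its orderings are words of $\Lang$, where orderings are described relative to the natural order of $[k]$. The finite Ramsey theorem, applied twice, gives a set $K$ of $n$ colors with the following property: whether a word of two or three distinct letters from $K$ lies in $\Lang$ depends only on the relative order of its letters. The number of classes is an absolute constant, so the required size of $k$ depends on $n$ only.

By Lemma~\ref{lem:permanent}, $\Lang$ contains all increasing pairs or all decreasing pairs from $K$. By symmetry, assume the former. Let $X=\{x_1,\dots,x_s\}$ and $Y=\{y_1,\dots,y_s\}$ be subsets of $K$ such that all of $X$ is smaller than all of $Y$. Apply (L3) to the $s$ words $x_iy_i$ and the constant words for the colors outside $X\cup Y$. The free colors are first $Y$ and then $X$. So $\Lang$ contains a decreasing pair, and therefore all pairs from $K$.

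Now let $X$, $Y$ and $Z=\{z_1,\dots,z_s\}$ be disjoint sets of $s$ consecutive elements of $K$ each, in any of the six relative orders. Apply (L3) to the $2s$ words $y_ix_ix_i$ and $z_iz_iy_i$ and the constant words for the colors outside $X\cup Y\cup Z$. The free colors are first $X$, then $Y$, then $Z$. So $\Lang$ contains a triple of each relative order, and therefore all triples of distinct letters from $K$.
\end{proof}

\begin{lemma}\label{lem:short}
For all $p\ge2$ and $\ell\ge1$, if $d$ is large enough in terms of $s$, $p$ and $\ell$, then there is a set $A$ of $p$ colors such that $\Lang$ contains every word of length at most $\ell$ over $A$.
\end{lemma}

\begin{proof}
Let $r=p\ell s^p$, and take $K$ from Lemma~\ref{lem:triples} with $n=s(p+r)$. Choose pairwise disjoint $s$-element subsets $X_1,\dots,X_p,Y_2,\dots,Y_r$ of $K$. Let $F_1,\dots,F_r$ be the sequence $X_1,\dots,X_p$ repeated $\ell s^p$ times. We construct $d$ words of length $r$ such that $F_t$ is the set of free colors in position $t$.

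In position $1$, put a token on every color outside $F_1$. To get from position $t-1$ to position $t$, move the $s$ tokens on $Y_t$ to the $s$ colors of $F_{t-1}$, and then move the $s$ tokens on $F_t$ to the $s$ colors of $Y_t$. Afterwards every color outside $F_t$ carries exactly one token.

A token that arrives in some $Y_t$ never moves again. So a token that moves at all either goes from some $X_i$ to some $Y_t$, or it goes from some $Y_t$ to some $X_i$ and perhaps later to some $Y_{t'}$ with $t'>t$. In both cases it visits at most three colors, all distinct and in $K$. By Lemma~\ref{lem:triples} and (L2), the word of every token lies in $\Lang$.

By (L3), there is a word in $\Lang$ whose $t$-th letter is in $F_t$ for all $t$. It consists of $\ell s^p$ pieces, each of which is one of the $s^p$ words in $X_1\times\dots\times X_p$. Some piece $a_1\cdots a_p$ occurs at least $\ell$ times, so $(a_1\cdots a_p)^\ell\in\Lang$. Every word of length at most $\ell$ over $A=\{a_1,\dots,a_p\}$ is a subsequence of this word.
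\end{proof}

\subsection{Relays}

We can now finish the proof. Since a vertex may choose among $s$ free colors, we use $s$ pairs of colors and run a relay on each pair. Every relay runs as fast as $\Lang$ allows for its pair, up to a factor depending on $s$, and the speeds are nested so that some relay has to be followed for a fixed fraction of the time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let
\[
m=4^s,\qquad \ell=m+2,\qquad p=2s+s(ms^2+1),
\]
and let $d_0\ge12s$ be large enough for Lemma~\ref{lem:short} with these values. Note that $d_0$ depends only on $s$. Suppose that (A) holds for some $d\ge d_0$ and some $M$, and let $A$ be the set given by Lemma~\ref{lem:short}. Divide $A$ into $s$ pairs $\{x_i,y_i\}$, $i\in[s]$, and $ms^2+1$ sets of size $s$, which we call \emph{depots}.

For $i\in[s]$ and a depot $Z$, let $f(i,Z)$ be the largest $f$ such that
\[
z\,(x_iy_i)^f\,z'\in\Lang\qquad\text{for some }z,z'\in Z.
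\]
This number is finite by (L1). It is at least $2^s$, because $2^{s+1}+2\le\ell$. For each $i$, list the values $f(i,Z)$ of all depots in non-increasing order, and let $f_i$ be the entry in place $ms+1$. Renumber the pairs such that $f_1\le\dots\le f_s$.

For each $i$, at most $ms$ depots satisfy $f(i,Z)>f_i$. Hence there is a depot $Z_0$ with
\begin{equation}\label{eq:depot}
f(i,Z_0)\le f_i\qquad\text{for all }i\in[s].
\end{equation}
For each $i$, at least $ms+1$ depots satisfy $f(i,Z)\ge f_i$. Hence we can greedily choose pairwise distinct depots $Z_{ij}\ne Z_0$, for $i\in[s]$ and $j\in[m]$, with $f(i,Z_{ij})\ge f_i$. Let $z_{ij},z'_{ij}\in Z_{ij}$ be such that $z_{ij}(x_iy_i)^{f_i}z'_{ij}\in\Lang$.

Define the speeds
\[
g_i=2^{\lfloor\log_2f_i\rfloor-s+i}.
\]
They are positive integers, $2g_i$ divides $g_{i+1}$ for $i<s$, and
\begin{equation}\label{eq:speed}
g_i\le f_i<2^sg_i .
\end{equation}

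We now describe $d$ words of the same length. Their positions are divided into $m+2$ \emph{phases}: a first position, then $m$ \emph{rounds} of $2g_s$ positions each, then a last position. For each $i$, we divide every round into $g_i$ consecutive \emph{$i$-periods} of equal length, and every $i$-period into two halves. For $i<s$, each half of an $i$-period is a union of $(i+1)$-periods.

\begin{enumerate}
\item \textbf{Workers.} For $i\in[s]$ and $j\in[m]$, worker $(i,j)$ has the letter $z_{ij}$ before round $j$ and the letter $z'_{ij}$ after round $j$. In round $j$, it has the letter $x_i$ in the first half and the letter $y_i$ in the second half of every $i$-period. This word lies in $\Lang$ by (L2), since $g_i\le f_i$.

\item \textbf{Helpers.} For each phase we define a set $U\subseteq A$. In the first and in the last position, $U$ consists of the colors of $A\setminus Z_0$ not used by a worker there. In round $j$, it consists of the colors of $A$ that lie in none of the $s$ pairs and are not used by any of the $(m-1)s$ workers waiting in that round. In every phase, $\sizeof U=p-s-ms$. For $1\le e\le p-s-ms$, helper $e$ has the $e$-th smallest color of $U$ throughout each phase. Its word arises from a word of length $\ell$ over $A$ by repeating letters, so it lies in $\Lang$.

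\item \textbf{Constants.} We add the constant word for each of the $k-p$ colors outside $A$.
\end{enumerate}

These are $ms+(p-s-ms)+(k-p)=d$ words. In the first and in the last position, the free colors are those of $Z_0$. In a position within a round, exactly one color of each pair is free and no other color is. For pair $i$, the free color is $y_i$ in the first half of an $i$-period and $x_i$ in the second half.

Let $w\in\Lang$ be the word given by (L3). Its first and last letters $z,z'$ lie in $Z_0$, and each of its other letters belongs to one of the pairs. Call an $i$-period \emph{clear} if no letter of $w$ in it belongs to a pair with index smaller than $i$. Call it \emph{complete} if $w$ has a letter of pair $i$ in each of its halves. Let $a_i$ and $b_i$ be the fractions of all $mg_i$ $i$-periods that are clear and complete, respectively.

\begin{claim}
There is an $i\in[s]$ with $b_i\ge1/(2^s-1)$.
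\end{claim}

Every $1$-period is clear, so $a_1=1$. Let $i<s$. A clear $i$-period that is not complete has a half without letters of the pairs $1,\dots,i$, and all $(i+1)$-periods in this half are clear. Hence $a_{i+1}\ge(a_i-b_i)/2$, that is, $a_i\le b_i+2a_{i+1}$. In a clear $s$-period all letters belong to pair $s$, so $a_s\le b_s$. Together,
\[
1=a_1\le\sum_{i=1}^s2^{i-1}b_i,
\]
and the claim follows.

\medskip
Fix this $i$, and let $N$ be the number of complete $i$-periods. By \eqref{eq:speed},
\[
N\ge\frac{4^sg_i}{2^s-1}>2^sg_i>f_i .
\]
Since $N$, $2^sg_i$ and $f_i$ are integers, $N\ge f_i+2$. Every complete $i$-period contributes a letter $y_i$ followed by a letter $x_i$. So $z(y_ix_i)^Nz'$ is a subsequence of $w$, and so is $z(x_iy_i)^{N-1}z'$. By (L2), this gives $f(i,Z_0)\ge N-1>f_i$, which contradicts \eqref{eq:depot}. Hence (A) fails for all $d\ge d_0$ and all $M$.
\end{proof}

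\subsection{Consequences}

\begin{corollary}\label{cor:unbounded}
For every $s\ge2$ and all $d\ge d_0(s)$, the pair $(d,d+s)$ is not bounded. This remains true if the second coloring has to arise from the first by a cyclic shift of the colors.
\end{corollary}

\begin{proof}
Take $G$, $\alpha$ and $v_0$ from Theorem~\ref{thm:main}, and let $\beta$ be the shifted coloring. Every schedule from $\alpha$ to $\beta$ moves $v_0$.
\end{proof}

The schedules of~\cite{bbh,bp} are built one vertex at a time, along the degeneracy order. We formalize this as follows. An \textbf{extension rule} is a function whose input consists of the initial and final colors of a vertex $v$ and of its parents, together with the sequence of moves of the parents. It inserts moves of $v$ into this sequence such that $v$ never has the color of a parent and ends with its final color. Applying the rule to all vertices in order yields a schedule. The Best Choice algorithm of~\cite{bbh,bp}, with any fixed way of breaking ties, is an example. For such rules our lower bound extends to the total length.

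\begin{corollary}\label{cor:rules}
Let $s\ge2$ and $d\ge d_0(s)$. For every extension rule and every $M$, there is a $d$-degenerate graph on $n$ vertices, with a degeneracy order and two $(d+s)$-colorings, on which the rule makes more than $Mn$ moves.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:unbounded}, there is an instance on a graph $G$ in which the rule moves some vertex $v$ more than $2M$ times. Append $\sizeof{V(G)}$ new vertices to the order, each with the same parents, initial color and final color as $v$. The rule receives the same input for each of them as for $v$. So half of all vertices of the new graph move more than $2M$ times.
\end{proof}

\section{Related Work}\label{sec:related}

Dyer et al.~\cite{dffv} and Cereceda et al.~\cite{chj} showed that any two $k$-colorings of a $d$-degenerate graph are joined by a schedule if $k\ge d+2$. Cereceda~\cite{cereceda} conjectured that $O(n^2)$ moves suffice. Bousquet and Heinrich~\cite{bh} proved a bound of $O(n^{d+1})$ for fixed $d$, and a quadratic bound for $k\ge\frac32(d+1)$. Our results do not affect this conjecture.

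The closest earlier lower bound is the quadratic one of Bonamy et al.~\cite{bjlpp} for $k=d+2$. It implies the case $s=2$ of the first statement of Corollary~\ref{cor:unbounded}, even for chordal graphs. For more colors, Cambie, Cames van Batenburg and Cranston~\cite{ccc} determine multiplicative constants in cases where the diameter is linear. We are not aware of an earlier proof that $(d,k)$ is unbounded for any pair with $k\ge d+3$.

On the positive side, linear bounds with fewer than $2d+2$ colors are known for several graph classes. These include graphs of treewidth $2$~\cite{bbh}, chordal graphs of bounded degree~\cite{bb}, graphs of bounded treewidth~\cite{wl}, and planar graphs~\cite{girth,df}. Bounds per vertex have also been obtained for sparse graphs with lists~\cite{cranston,smallmad} and for $K_{2,3}$-minor-free graphs~\cite{k23}. For bounds in terms of the maximum average degree, see~\cite{feghali,zl}. Theorem~\ref{thm:main} shows that bounds per vertex with a constant number of spare colors must rely on more than degeneracy.

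A similar view of a schedule as blocks, constrained only through the permutations of a few competing blocks, appears in~\cite{adsw}. Our proof combines several earlier ideas. Periodic colorings of paths and their powers are a standard source of frozen vertices in recoloring. Ramsey's theorem has long been used to make an unknown strategy depend only on the relative order of its inputs, for instance by Yao~\cite{yao} for table lookups and by Naor and Stockmeyer~\cite{ns} for local algorithms. We apply it both to the clock and to the colors.

\section{Conclusion}\label{sec:conclusion}

We showed that no constant number of spare colors guarantees a bounded number of recolorings per vertex in degenerate graphs. The obstruction appears already when a single vertex has to change its color, and it makes every extension rule superlinear.

Two questions remain. The first concerns the least $s$ for which $(d,d+s)$ is bounded. It is at most $d+2$ by~\cite{bp}, and we proved that it tends to infinity with $d$. Our threshold $d_0(s)$ comes from Ramsey's theorem, so the lower bound grows very slowly, and it would be interesting to know whether the truth is linear in $d$. The second question is the weak form of the conjecture of~\cite{girth}. A counterexample would have to force many moves on average, for which our proof gives no guarantee, since it chooses the overloaded vertex only after seeing the schedule.

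\end{document}
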